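\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TC}{\mathbb{T}^{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

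\begin{document}

\title[A numerical criterion for the weighted $\mathbf J$-equation]{A numerical criterion for the weighted $\mathbf J$-equation and weighted cscK metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a harmonic concavity condition on the weights, we prove that the weighted $\J$-equation on a compact Kähler manifold is solvable if and only if certain equivariant intersection numbers of invariant subvarieties are positive. This settles Takahashi's conjecture on the modified $\J$-equation. For positive right-hand sides, we show that the condition on the weights cannot be weakened. We deduce that weighted cscK metrics exist when the reduced weighted delta invariant exceeds explicit numerical thresholds, and we give a second criterion valid for all weights. These results sharpen a criterion of Delcroix and Jubert. They also correct it: we show by an example that its convexity assumption is not sufficient.
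\end{abstract}

\maketitle

\section{Introduction}

The Mabuchi functional is the sum of an entropy term and an energy term. The best coercivity constant of the entropy is Zhang's analytic delta invariant \cite{Zha}. The energy is governed by the $\J$-equation, which is solvable exactly when it has a subsolution, by Song and Weinkove \cite{SW}. Lejmi and Székelyhidi \cite{LeS} conjectured that this is a numerical condition on subvarieties. Their conjecture was proved for toric manifolds by Collins and Székelyhidi \cite{CS}, in a uniform version by Chen \cite{Che}, for projective manifolds by Datar and Pingali \cite{DaP}, and in general by Song \cite{Son}. Sjöström Dyrefelt \cite{SD} used Chen's theorem to compute best coercivity constants for the energy.

Delcroix and Jubert \cite{DJ} initiated this approach for the weighted cscK metrics of Lahdili \cite{Lah19}. They introduced the weighted $\J$-equation and asked for weighted versions of \cite{Che,SD}. In this article we provide such versions on arbitrary compact Kähler manifolds.

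Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $\T$ be a compact torus, with Lie algebra $\ft$, acting through the reduced automorphism group of $X$. Fix an invariant Kähler form $\omega_0$ with moment map $\mu_0$ and moment image $\Delta\subset\ft^*$, and two smooth weights $v>0$ and $w$ on $\Delta$. Put
\[ \bar w(x,y)=\tfrac12 w(x)-\langle d\log v(x),y\rangle . \]
Let $\theta$ be an invariant closed real $(1,1)$-form with moment map $\mu_\theta$. If $\theta$ is Kähler, $\Delta_\theta$ denotes its moment image. By an \emph{invariant subvariety} we mean an irreducible $\T$-invariant closed analytic subset, possibly a fixed point. For an invariant subvariety $V$ of dimension $p$, set
\[ \N^\theta_{v,w}(V)=\int_V v(\mu_0)\big(\bar w(\mu_0,\mu_\theta)\,\omega_0^p-p\,\theta\wedge\omega_0^{p-1}\big),\qquad \Vol_v(V)=\int_V v(\mu_0)\,\omega_0^p . \]
These numbers depend only on equivariant cohomology classes. We consider the thresholds
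\[ \gamma_{v,w}=\sup_{V\neq X}\frac{\N^{\Ric(\omega_0)}_{v,w}(V)}{(n-\dim V)\Vol_v(V)},\qquad s_0=\sup\{s\mid 2\pi c_1(X)-s[\omega_0]>0\}. \]
If $X$ is toric under $\T$, the first is a maximum over the proper faces of $\Delta$.

We call a function $f(x,y)$ on $\Delta\times\Delta_\theta$ \emph{admissible} if there is a constant $c\geq0$ such that $f+c>0$ and $x\mapsto 1/(f(x,y)+c)$ is convex for every $y$. Any continuous function which is concave in $x$ is admissible. For $c=0$ this is the harmonic concavity that appears in Kennington's concavity maximum principle \cite{Ken}.

Let $\delta_v^{\TC}$ be the reduced weighted delta invariant of $[\omega_0]$ (see Section~\ref{sec_setting}). For $\delta\in\R$, put
\[ \theta_\delta=\delta[\omega_0]-2\pi c_1(X),\qquad \check w_\delta(x,y)=\delta n-\tfrac12w(x)+\langle d\log v(x),\delta x-y\rangle . \]
When $\theta_\delta$ is Kähler, we regard $\check w_\delta$ as a function on $\Delta\times\Delta_{\theta_\delta}$.

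\begin{thm}\label{thm_cscK}
Suppose that the weighted Futaki invariant $\mathbf F_{v,w}$ is zero, and let $\delta<\delta_v^{\TC}$ be such that $\theta_\delta$ is Kähler. Suppose that one of the following holds:
\begin{enumerate}
\item $\check w_\delta$ is admissible and $\delta>\gamma_{v,w}$;
\item $\inf(v\,\check w_\delta)>(n-\frac1n)(\delta-s_0)\sup v$.
\end{enumerate}
Then the weighted Mabuchi functional $\M_{v,w}$ is $\TC$-coercive. If in addition $v$ is log concave, or $w$ is the product of a positive function and an affine function, then $[\omega_0]$ contains a $(v,w)$-cscK metric.
\end{thm}

In place of (1), the criterion \cite[Theorem~1.4]{DJ} requires
\begin{equation}\label{eq_DJ}
\inf\check w_\delta>(n-1)(\delta-s_0),
\end{equation}
the bound $1+\langle d\log v(x),x-x'\rangle\geq0$ on $\Delta\times\Delta$, and convexity of $\check w_\delta$ in $x$. We return to convexity below. Case (1) needs no bound on the variation of $v$, and the inequality $\delta>\gamma_{v,w}$ follows from \eqref{eq_DJ}. The threshold $\gamma_{v,w}$ is optimal for this method, since the relevant energy is unbounded below for $\delta<\gamma_{v,w}$ (Remark~\ref{rem_compare}). Admissibility is automatic for the weights of extremal metrics, Kähler--Ricci solitons and constant scalar curvature Sasaki structures (Section~\ref{sec_adm}). Case (2) assumes nothing on the shape of the weights, and extends to every dimension the case $X=\PP^1$ of \cite[Theorem~1.4]{DJ}. The passage from coercivity to existence is due to Di Nezza, Jubert and Lahdili \cite{DJL} and Han and Liu \cite{HL} for log concave $v$, and to Jubert and Pan \cite{JP} without log concavity.

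Case (1) rests on a numerical criterion for the weighted $\J$-equation
\begin{equation}\label{eq_J}
\Lambda_{\omega}\theta=\bar w(\mu_\omega,\mu_\theta),
\end{equation}
whose unknown is an invariant Kähler form $\omega\in[\omega_0]$. Its solutions are the critical points of the weighted energy functional $\J^\theta_{v,w}$. If $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of $\omega$ with respect to $\theta$, we write $P(\omega)=\sum_{i\geq2}\lambda_i^{-1}$.

\begin{thm}\label{thm_J}
Let $\theta$ be an invariant Kähler form such that $\N^\theta_{v,w}(X)=0$, and suppose that $\bar w$ is admissible on $\Delta\times\Delta_\theta$. The following are equivalent:
\begin{enumerate}
\item equation \eqref{eq_J} has a solution;
\item $\J^\theta_{v,w}$ is coercive;
\item $\N^\theta_{v,w}(V)>0$ for every invariant subvariety $V\neq X$;
\item some invariant Kähler form $\chi\in[\omega_0]$ satisfies $P(\chi)<\bar w(\mu_\chi,\mu_\theta)$.
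\end{enumerate}
\end{thm}

For $v=1$ and $w$ affine, \eqref{eq_J} is the modified $\J$-equation of Li and Shi \cite{LiS}, who proved (1)$\Leftrightarrow$(4) in that case. For the same equation, Takahashi \cite{Tak} proved (1)$\Leftrightarrow$(2), conjectured (1)$\Leftrightarrow$(3), and verified the conjecture on projective toric manifolds. His condition $\min_\Delta\bar w>0$ is our condition at the fixed points, so Theorem~\ref{thm_J} proves \cite[Conjecture~1.4]{Tak} in general.

It is natural to ask whether the numerical criterion holds for all weights. It does not.

\begin{thm}\label{thm_sharp}
Let $v>0$ and $w$ be smooth near $x_0\in\ft^*$, and let $y_0\in\ft^*$. Suppose that $\bar w(x_0,y_0)>0$ and that the Hessian of $1/\bar w(\cdot,y_0)$ at $x_0$ has a negative eigenvalue. Then there are a Hirzebruch surface $X$ with a $\T$-action and invariant Kähler forms $\omega_0,\theta$, with moment images arbitrarily close to $x_0,y_0$, such that $\N^\theta_{v,w}(X)=0$ and $\N^\theta_{v,w}(V)>0$ for all $V\neq X$, but \eqref{eq_J} has no solution.
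\end{thm}

Thus, if $\bar w>0$ on a product $U\times U'$ of open convex sets, the numerical criterion is valid for all data with moment images in $U$ and $U'$ if and only if $1/\bar w$ is convex in $x$. We do not obtain such a characterization when $\bar w$ changes sign.

We now return to the convexity assumption of \cite{DJ}. In the second order estimate \cite[Lemma~5.11]{DJ}, the Laplacian of the right-hand side of \eqref{eq_J} should enter with a minus sign, so that the argument requires concavity. This makes no difference when the right-hand side is affine in $x$. In general it affects the statement itself.

\begin{thm}\label{thm_counter}
Let $X=\PP^n$ with $n\geq4$, let $[\omega_0]=2\pi c_1(X)$, and let $A<n-\frac2{n-1}$. There are a torus $\T$, weights $v,w$ and a number $\delta\in(1,\delta_v^{\TC})$ such that $\log v$ is linear and arbitrarily small, $\mathbf F_{v,w}=0$, $\check w_\delta$ is convex in $x$, and
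\[ \inf\check w_\delta>A(\delta-s_0), \]
but $\M_{v,w}$ is unbounded below and there is no $(v,w)$-cscK metric in $[\omega_0]$.
\end{thm}

For $A=n-1$, this contradicts the first case of \cite[Theorem~1.4]{DJ}. It also shows that the constant $n-\frac1n$ in Theorem~\ref{thm_cscK} cannot be lowered below $n-\frac2{n-1}$. The torus in the example is not maximal, which both statements allow. We do not know such an example with a maximal torus.

Let us describe the proof of Theorem~\ref{thm_J}. Chen and Song concentrate mass on the diagonal of $X\times X$, following Demailly and P\u{a}un \cite{DeP}. The diagonal is not $\T\times\T$-invariant. Moreover, adding a Kähler form to a subsolution moves its moment map and may destroy the subsolution property. We replace this step by a Hahn--Banach argument modelled on Chiose's proof \cite{Chi} of the bigness theorem of \cite{DeP}. A duality of this kind, with Gauduchon metrics, was recently used for the unweighted equation by Liu \cite{Liu}. Our regularization and gluing follow B\l ocki and Ko\l odziej \cite{BK} and \cite{Che,DaP,Son}, with torus averaging as in \cite{Tak}. We control the moment map there by a commutator estimate. The unweighted numerical criterion is not used.

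Section~\ref{sec_setting} recalls the weighted setting and proves a numerical obstruction. Section~\ref{sec_cscK} deduces Theorem~\ref{thm_cscK} from Theorem~\ref{thm_J}, whose proof occupies Sections~\ref{sec_pde} and~\ref{sec_num}. Theorems~\ref{thm_sharp} and~\ref{thm_counter} are proved in Section~\ref{sec_ex}.

\section{Weighted Kähler geometry}\label{sec_setting}

\subsection{Weighted setting}
We follow the conventions of \cite{DJ}. In particular $dd^c=2i\partial\bar\partial$, and forms in $2\pi c_1(X)$ carry their canonical moment maps. Let $\mathcal K^\T$ be the space of smooth invariant $\varphi$ with $\omega_\varphi=\omega_0+dd^c\varphi>0$. Fix a basis $(\xi_a)$ of $\ft$ and put $Y_a=-J\xi_a$. The moment map of $\omega_\varphi$ is given by
\[ \mu^a_\varphi=\mu_0^a+Y_a\varphi \]
and has image $\Delta$. It satisfies $\mathcal L_{Y_a}\omega_\varphi=dd^c\mu_\varphi^a$ and $Y_a\mu_\varphi^b=Y_b\mu^a_\varphi=g_\varphi(\xi_a,\xi_b)$, where $g_\varphi$ is the Riemannian metric. We use the displayed formula to define $\mu_\varphi$ also when $\varphi$ is not invariant, or only locally defined.

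On a compact manifold of dimension $p$, for any smooth function $f$, the integrals
\begin{equation}\label{eq_coh}
\int f(\mu_\omega)\,\omega^p,\qquad \int p\,f(\mu_\omega)\,\theta\wedge\omega^{p-1}+\langle df(\mu_\omega),\mu_\theta\rangle\,\omega^p
\end{equation}
do not change when $\omega$ or $\theta$ is modified by $dd^c$ of an invariant function \cite[Lemma~2]{Lah19}. This follows from Stokes' formula and does not use positivity. On an equivariant resolution of $V$, it shows that $\N^\theta_{v,w}(V)$ and $\Vol_v(V)$ depend only on the classes.

\subsection{Weighted energy functionals and the delta invariant}
Write $\MA_v(\varphi)=v(\mu_\varphi)\omega_\varphi^n/\Vol_v(X)$. The functionals $\E_v$ and $\J^\theta_{v,w}$ vanish at $0$ and have variations
\[ d\E_v(\dot\varphi)=\int_X\dot\varphi\,\MA_v(\varphi),\qquad d\J^\theta_{v,w}(\dot\varphi)=2\int_X\dot\varphi\,\big(\Lambda_{\omega_\varphi}\theta-\bar w(\mu_\varphi,\mu_\theta)\big)\MA_v(\varphi). \]
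Both $\J^\theta_{v,w}$ and $\N^\theta_{v,w}$ are linear in $(\theta,w)$. The functional $\J^\theta_{v,w}$ is invariant under addition of constants exactly when $\N^\theta_{v,w}(X)=0$. It changes by a bounded amount when $\theta$ varies in its class \cite[Lemma~3.2]{DJ}.

Put $\tilde v(x)=2(n+\langle d\log v(x),x\rangle)$ and $\J_v=\J^{\omega_0}_{v,\tilde v}$. Then
\begin{equation}\label{eq_Nv}
\N^{\omega_0}_{v,\tilde v}(V)=(n-\dim V)\Vol_v(V),
\end{equation}
and integration by parts gives
\begin{equation}\label{eq_Jv}
\tfrac12\J_v(\varphi)=\E_v(\varphi)-\int_X\varphi\,\MA_v(\varphi)=\int_0^1t\int_X\Lambda_{\omega_{t\varphi}}(d\varphi\wedge d^c\varphi)\,\MA_v(t\varphi)\,dt .
\end{equation}
Let $(\J_v)_{\TC}(\varphi)$ be the infimum of $\J_v$ on the $\TC$-orbit of $\omega_\varphi$. A functional is \emph{coercive} if it is at least $\eps\J_v-C$ for some $\eps,C>0$, and \emph{$\TC$-coercive} if it is at least $\eps(\J_v)_{\TC}-C$.

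Let $\Ent_v(\varphi)$ be the entropy of $\MA_v(\varphi)$ relative to $\MA_v(0)$. Then $\delta_v^{\TC}>0$ is the supremum of the $\delta$ for which $\Ent_v-\delta(\J_v)_{\TC}$ is bounded below on $\mathcal K^\T$. The weighted Mabuchi functional is
\[ \M_{v,w}=\Ent_v-\J^{\Ric(\omega_0)-\frac12dd^c\log v(\mu_0)}_{v,w}=\Ent_v-\J^{\Ric(\omega_0)}_{v,w}+O(1). \]
Its critical points are the $(v,w)$-cscK metrics. The condition $\mathbf F_{v,w}=0$ means that $\M_{v,w}$ is invariant under addition of constants and under $\TC$.

We use two results of \cite{DJ}, which are independent of the estimate discussed in the introduction. The first follows from the formula for $\M_{v,w}$, evaluated at a minimum of $\J_v$ on each orbit. The second follows from convexity along weak geodesics \cite{Lah23}.

\begin{lem}[{\cite[Lemmas~5.4 and~5.5]{DJ}}]\label{lem_DJ}\leavevmode
\begin{enumerate}
\item If $\mathbf F_{v,w}=0$, $\delta<\delta_v^{\TC}$, and $\J^\theta_{v,\delta\tilde v-w}$ is bounded below for some $\theta\in\theta_\delta$, then $\M_{v,w}$ is $\TC$-coercive.
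\item If $\theta$ is Kähler and \eqref{eq_J} has a solution, then $\J^\theta_{v,w}$ is bounded below.
\end{enumerate}
\end{lem}

When $\theta$ is Kähler, \eqref{eq_J} has at most one solution. Indeed, the difference of two potentials solves a linear elliptic equation with no zeroth order term.

\subsection{A numerical obstruction}
The next lemma is an analytic form of the deformation to the normal cone used in \cite{LeS}. It holds for all weights, and $\theta$ need not be Kähler.

\begin{lem}\label{lem_obstruction}
If $\J^\theta_{v,w}$ is bounded below, then $\N^\theta_{v,w}(V)\geq0$ for every invariant subvariety $V\neq X$.
\end{lem}

\begin{proof}
Let $m=n-p$ be the codimension of $V$. By \cite[Lemma~2.1]{DeP}, there is a smooth function $\sigma\geq0$, locally comparable to $\sum|f_k|^2$ for generators $f_k$ of the ideal of $V$, such that $\log\sigma$ is $C\omega_0$-psh. By averaging, we may take $\sigma$ invariant. Put
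\[ \rho_t=\log(\sigma+e^{-t}),\qquad \beta_t=C\omega_0+dd^c\rho_t\geq0,\qquad k_t=-\partial_t\rho_t=(1+e^t\sigma)^{-1}. \]
For small $\eps$ we have $\eps\rho_t\in\mathcal K^\T$ for all $t$. Since moment images lie in $\Delta$, the functions $Y_a\rho_t$ are uniformly bounded. Hence $\mu_{\eps\rho_t}=\mu_0+O(\eps)$.

The currents $\beta_t^j$ have bounded mass. Their weak limits as $t\to\infty$ are closed and positive, so they put no mass on analytic sets of codimension greater than $j$. Also $0\le k_t\leq 1$, and $k_t\to0$ locally uniformly off $V$. Therefore $k_t\beta_t^j\to0$ for $j<m$, and any limit of $k_t\beta_t^m$ is carried by $V_{\rm reg}$.

Near a regular point, write $V=\{z'=0\}$ in coordinates $(z',z'')$ and substitute $z'=e^{-t/2}u$. Then $e^t\sigma$ converges locally smoothly to a positive Hermitian form in $u$ depending on $z''$. The region $e^t\sigma>R$ contributes mass $O(1/R)$. It follows that
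\[ k_t\beta_t^m\to a[V],\qquad a=\int_{\C^m}\frac{(dd^c\log(1+|u|^2))^m}{1+|u|^2}>0 . \]
Expand the powers of $\omega_{\eps\rho_t}=(1-C\eps)\omega_0+\eps\beta_t$ and use $n\binom{n-1}m=p\binom nm$. We get
\[ \limsup_{t\to\infty}\frac{d}{dt}\J^\theta_{v,w}(\eps\rho_t)\leq\frac{2a\,\eps^{m+1}}{\Vol_v(X)}\binom nm\Big(\N^\theta_{v,w}(V)+O(\eps)\Big). \]
If $\N^\theta_{v,w}(V)<0$, this is negative for small $\eps$, and the functional is unbounded below.
\end{proof}

\section{Existence of weighted cscK metrics}\label{sec_cscK}

\subsection{Proof of Theorem~\ref{thm_cscK}}
We assume Theorem~\ref{thm_J} in this section. Fix an invariant Kähler form $\theta\in\theta_\delta$ and put $\hat w=\delta\tilde v-w$. The right-hand side of \eqref{eq_J} for the weights $(v,\hat w)$ is $\check w_\delta$. By linearity and \eqref{eq_Nv},
\begin{equation}\label{eq_lin}
\N^\theta_{v,\hat w}(V)=\delta\,(n-\dim V)\Vol_v(V)-\N^{\Ric(\omega_0)}_{v,w}(V).
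\end{equation}
This vanishes for $V=X$ because $\mathbf F_{v,w}=0$. By Lemma~\ref{lem_DJ}, coercivity follows once $\J^\theta_{v,\hat w}$ is bounded below.

In case (1), the number \eqref{eq_lin} is positive for all $V\neq X$, and Theorem~\ref{thm_J} applies.

In case (2) we compare energies directly, in the spirit of \cite{Der}. Let $I=\inf(v\check w_\delta)$, and choose $k>\delta-s_0>0$ with $I\geq(n-\frac1n)k\sup v$. The class $k[\omega_0]-[\theta]$ is Kähler, so some invariant Kähler form $\chi\in[\omega_0]$ satisfies $\theta\leq k\chi$. Take $\chi$ as the reference form, which changes the functional by a constant, and normalize $\sup\varphi=0$. The numbers $e_j=\int_X(-\varphi)\,\omega_\varphi^j\wedge\chi^{n-j}$ satisfy $0\leq e_0\leq\dots\leq e_n$ and $e_0\leq C$. Integrating the variation along $t\varphi$ gives
\[ \frac{\Vol_v(X)}2\,\J^\theta_{v,\hat w}(\varphi)\geq\frac I{n+1}\sum_{j=0}^ne_j-k\sup v\sum_{j=0}^{n-1}e_j . \]
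Since $\sum_{j=1}^{n-1}e_j\leq\frac{n-1}n\sum_{j=1}^ne_j$, the right-hand side is bounded below.

It remains to pass to existence. Coercivity forces the image of $\T$ to be a maximal torus. Indeed, along the complex orbit of a larger torus, $\M_{v,w}$ is affine and bounded below, hence constant, while $(\J_v)_{\TC}$ is unbounded. For log concave $v$, $\TC$-coercivity implies existence by \cite{DJL,HL}. Suppose instead that $w=w_0\ell$ with $w_0>0$ and $\ell$ affine. Then $\mathbf F_{v,w}=0$ says that $\ell$ is the extremal affine function of the positive weights $(v,vw_0)$, in the conventions of \cite{JP}. It is proved there, for arbitrary positive weights, that $\TC$-coercivity of the relative Mabuchi functional yields a weighted extremal metric. This metric is $(v,w)$-cscK. \qed

\begin{rem}\label{rem_compare}
For any $k>\delta-s_0$, computing with the form $\chi$ above gives $\N^\theta_{v,\hat w}(V)\geq(\inf\check w_\delta-k\dim V)\Vol_v(V)$. By \eqref{eq_lin}, condition \eqref{eq_DJ} therefore implies $\delta>\gamma_{v,w}$. On the other hand, if $\delta<\gamma_{v,w}$, then $\J^\theta_{v,\hat w}$ is unbounded below by Lemma~\ref{lem_obstruction}.
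\end{rem}

\subsection{Admissible weights}\label{sec_adm}
If $\log v$ is affine and $w$ is convex, then $\check w_\delta$ is concave in $x$, hence admissible. This covers cscK metrics, extremal metrics and Kähler--Ricci solitons.

Constant scalar curvature Sasaki structures correspond to $v=\ell^{-n-1}$ and $w=a/\ell$, where $\ell>0$ is affine and $a\in\R$ \cite{AC}. In this case
\[ \check w_\delta(x,y)+\delta=B(y)/\ell(x) \]
for an affine function $B$. Suppose that $\theta_\delta$ is Kähler and $\gamma_{v,w}<\delta<\delta_v^{\TC}$. Increasing $\delta$, we may assume $\delta>0$. By \eqref{eq_lin}, $\check w_\delta(\mu_0,\mu_\theta)>0$ at each fixed point. So $B$ is positive at the vertices of $\Delta_{\theta_\delta}$, hence on all of it. Thus $1/(\check w_\delta+\delta)$ is positive and affine in $x$, and $\check w_\delta$ is admissible, although it is not concave in general.

\section{Solving the weighted $\J$-equation from a subsolution}\label{sec_pde}

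\subsection{Setting}\label{sec_abstract}
We need a more general equation, on resolutions of subvarieties. Let $M$ be a compact connected manifold of dimension $p\geq1$ with a holomorphic $\T$-action. Let $\theta,\chi$ be invariant Kähler forms on $M$, and suppose that $\chi$ has a moment map $\mu_\chi$ with values in $\Delta$. Potentials are now relative to $\chi$. Fix $c\geq0$, $\kappa\in\{0,\frac12\}$, and a smooth function $G(x,z)>0$ on $\Delta\times M$, invariant in $z$ and convex in $x$. Put $F=1/G-c$. We often omit the variable $z$.

For a positive form $\omega$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_p$ relative to $\theta$, set
\[ S=\sum_i\lambda_i,\qquad Q(\omega)=\sum_i\frac1{\lambda_i}-\frac\kappa S,\qquad q_i=-\frac{\partial Q}{\partial\lambda_i}=\frac1{\lambda_i^2}-\frac\kappa{S^2}>0 . \]
Then $\sum\lambda_iq_i=Q$ and
\begin{equation}\label{eq_PQ}
\max\big(P(\omega),\tfrac12\Lambda_\omega\theta\big)\leq Q(\omega)\leq\Lambda_\omega\theta .
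\end{equation}
For a complex matrix $B$ we have $|\tr B|^2\leq S\sum|B_{ii}|^2/\lambda_i$. Hence the Hessian of $Q$ at a diagonal matrix satisfies
\begin{equation}\label{eq_hess}
\begin{split}
D^2Q(B,B^*)&=\sum_{i,j}\frac{\lambda_i+\lambda_j}{\lambda_i^2\lambda_j^2}|B_{ij}|^2-\frac{2\kappa|\tr B|^2}{S^3}\\
&\geq2\sum_i\frac{q_i}{\lambda_i}|B_{ii}|^2+\sum_{i\neq j}\frac{q_i}{\lambda_j}|B_{ij}|^2 .
\end{split}
\end{equation}

Let $f$ be a smooth invariant function, either positive or identically zero, and put $R(\omega)=f\,(\theta^p/\omega^p)^{1/p}$. The function $Q+R$ is positive, decreasing, convex and homogeneous of degree $-1$. Its reciprocal is homogeneous of degree one with convex superlevel sets, so it is concave. Composing with $t\mapsto t/(1+ct)$, we see that at each point of $M$,
\begin{equation}\label{eq_concave}
(\omega,x)\mapsto\frac1{Q(\omega)+R(\omega)+c}-G(x)\quad\text{is concave, and increasing in }\omega .
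\end{equation}

\subsection{A priori estimates}

\begin{prop}\label{prop_est}
Suppose that $P(\chi)<F(\mu_\chi)$. If an invariant Kähler form $\omega=\chi+dd^c\varphi$, with $\sup\varphi=0$, solves
\begin{equation}\label{eq_gen}
Q(\omega)+R(\omega)=F(\mu_\omega),
\end{equation}
then $\omega\geq\theta/C$ and $\|\varphi\|_{C^k}\leq C_k$ for all $k$. The constants are uniform as long as $\log G$, and $\log f$ if $f>0$, stay bounded in $C^\infty$, and $F(\mu_\chi)-P(\chi)$ has a fixed positive lower bound.
\end{prop}

We use the test function of \cite{Wei,SW} with an additional term $|\mu_\omega|^2$. Such a term is also mentioned in \cite{JP} for the weighted cscK equation.

\begin{proof}
Write $\mu=\mu_\omega$. At a given point, choose a $\theta$-unitary frame in which the matrix $A$ of $\omega$ is diagonal. Subscripts denote covariant derivatives for $\theta$, normalized so that $(u_{i\bar j})$ is the matrix of $dd^cu$. Put $\ell_i=q_i+R/(p\lambda_i)$, so that $\sum\lambda_i\ell_i=F$. By \eqref{eq_gen} and \eqref{eq_PQ},
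\[ \lambda_i\geq1/C,\qquad \ell_i\leq C/\lambda_i\leq C . \]
The linearization of $F-Q-R$ is
\[ Lu=\sum_i\ell_iu_{i\bar i}+\sum_aF_aY_au,\qquad F_a=\partial F/\partial x_a . \]

\emph{Step 1: the moment map.} Differentiate \eqref{eq_gen} along the holomorphic flow of $Y_a$. Since $\mathcal L_{Y_a}\omega=dd^c\mu^a$ and $Y_a\mu^b=Y_b\mu^a$, the variation of $(\omega,\mu)$ contributes $L\mu^a$. The variations of $\theta$, of $f$ and of the variable $z$ in $F$ contribute bounded terms, because $\Lambda_\omega\theta$, $1/S$ and $R$ are bounded. Hence $|L\mu^a|\leq C$, and
\begin{equation}\label{eq_mu}
L|\mu|^2\geq2\sum_k\ell_k|\mu_k|^2-C .
\end{equation}

\emph{Step 2: the trace.} Let $E=Q+R+c=1/G(\mu)$, a function on $M$ lying between two positive constants. We bound $E_{k\bar k}$ from both sides.

Apply \eqref{eq_hess} to $B_{ij}=A_{i\bar j,k}$. Among the off-diagonal terms keep only those with $j=k$, and use $A_{i\bar k,k}=A_{k\bar k,i}$. This gives
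\[ Q_{k\bar k}\geq-\sum_iq_iA_{i\bar i,k\bar k}+\sum_i\frac{q_i}{\lambda_k}|A_{k\bar k,i}|^2+\sum_i(2-\delta_{ik})\frac{q_i}{\lambda_i}|A_{i\bar i,k}|^2 . \]
Since $Q_k=-\sum q_iA_{i\bar i,k}$, the Cauchy--Schwarz inequality bounds the last sum below by $2|Q_k|^2/(Q+\lambda_kq_k)$. If $f>0$, differentiating $\log R$ twice gives
\[ R_{k\bar k}\geq-\sum_i\frac R{p\lambda_i}A_{i\bar i,k\bar k}+\sum_i\frac R{p\lambda_i\lambda_k}|A_{k\bar k,i}|^2+\frac{|R_k|^2}R-C . \]
If $f=0$, all terms involving $R$ are omitted. We have $Q+\lambda_kq_k+2R\leq E+p\lambda_k\ell_k$ and $|E_k|^2\leq C(1+|\mu_k|^2)$. By Cauchy--Schwarz again,
\[ \frac{2|Q_k|^2}{Q+\lambda_kq_k}+\frac{|R_k|^2}R\geq\frac{2|E_k|^2}{E+p\lambda_k\ell_k}\geq\frac{2|E_k|^2}E-C-CS\ell_k|\mu_k|^2 . \]
Altogether,
\begin{equation}\label{eq_lower}
E_{k\bar k}\geq-\sum_i\ell_iA_{i\bar i,k\bar k}+\sum_i\frac{\ell_i}{\lambda_k}|A_{k\bar k,i}|^2+\frac{2|E_k|^2}E-C-CS\ell_k|\mu_k|^2 .
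\end{equation}

For the upper bound, write $E_{k\bar k}=2|E_k|^2/E-E^2(G(\mu))_{k\bar k}$. We have $-E^2\partial G/\partial x_a=F_a$ and $|\mu_k|\leq CS$, and
\[ \sum_k\mu^a_{k\bar k}=\Lambda_\theta(\mathcal L_{Y_a}\omega)=Y_aS+O(S). \]
Since $G$ is convex in $x$, it follows that
\begin{equation}\label{eq_upper}
\sum_kE_{k\bar k}\leq\sum_k\frac{2|E_k|^2}E+\sum_aF_aY_aS+CS .
\end{equation}
The terms in $|E_k|^2$ cancel between \eqref{eq_lower} and \eqref{eq_upper}. Now use $A_{k\bar k,i\bar i}=A_{i\bar i,k\bar k}+O(S)$ and $|S_i|^2\leq S\sum_k|A_{k\bar k,i}|^2/\lambda_k$. We obtain $L\log S\geq-C-C\sum\ell_k|\mu_k|^2$. By \eqref{eq_mu}, for a uniform constant $K$,
\begin{equation}\label{eq_logS}
L(\log S+K|\mu|^2)\geq-C .
\end{equation}

\emph{Step 3: the subsolution.} Let $\chi_N$ be obtained by adding $N$ to the $(1,\bar1)$ entry of $\chi$. Its ordered eigenvalues are at least those of $\chi$, and the largest is at least $N$. So
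\[ (Q+R)(\chi_N)\leq P(\chi)+N^{-1}+CN^{-1/p}. \]
For a uniform large $N$, the concave function \eqref{eq_concave} is therefore at least $1/C$ at $(\chi_N,\mu_\chi)$. It vanishes at $(\omega,\mu)$. Its derivative there in the direction $(\chi_N-\omega,\mu_\chi-\mu)$ is $E^{-2}(N\ell_1-L\varphi)$. Hence
\[ -L\varphi\geq1/C-C/\lambda_1 . \]
Together with \eqref{eq_logS}, this shows that for a uniform large $K'$, the eigenvalue $\lambda_1$ is bounded at a maximum point of $\log S+K|\mu|^2-K'\varphi$. Thus $S\leq Ce^{K'(\varphi-\inf\varphi)}$ on $M$.

\emph{Step 4: conclusion.} The function $u=e^{-K'(\varphi-\inf\varphi)}$ has maximum $1$ and satisfies $\Lambda_\theta dd^cu\geq-K'uS\geq-C$. The mean value inequality on a small ball around a maximum point gives $\int u\,\theta^p\geq1/C$. So $\varphi\leq\inf\varphi+C$ on a set of volume at least $1/C$. Since $\int|\varphi|\theta^p\leq C$, the function $\varphi$ is bounded, and so is $S$.

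Now $\omega$ is uniformly equivalent to $\theta$, and $d\mu$ is bounded. Thus \eqref{eq_gen} is a uniformly elliptic convex equation for $dd^c\varphi$ with a uniformly Lipschitz right-hand side. The Evans--Krylov estimate of \cite[Theorem~1.2]{TWWY}, which requires only Hölder data, bounds $\varphi$ in $C^{2,\alpha}$. Schauder estimates give the higher bounds.
\end{proof}

\subsection{Continuity method}
Both paths below have as unknowns an invariant potential and a constant $b$. The linearization is $(\dot\varphi,\dot b)\mapsto L\dot\varphi+\dot b\,h$, with $h$ nowhere zero. The operator $L$ has index zero. By the maximum principle, its kernel consists of the constants and $h$ is not in its range. So the linearization is onto, also on invariant functions by averaging. This gives openness in both cases.

\begin{prop}\label{prop_twisted}
If $Q(\chi)<F(\mu_\chi)$ and $f>0$, there are $b\in\R$ and an invariant Kähler form $\omega\in[\chi]$ with $F(\mu_\omega)-Q(\omega)=e^bf\,(\theta^p/\omega^p)^{1/p}$.
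\end{prop}

\begin{proof}
The form $\chi$ solves this equation with $b=0$ and some $f_0>0$ in place of $f$. Use the path $f_t=f_0^{1-t}f^t$. At an extremum of $\varphi$ we have $\mu_\omega=\mu_\chi$, with $\omega\leq\chi$ at a maximum and $\omega\geq\chi$ at a minimum. Hence $|b|\leq\sup|\log(f_t/f_0)|$. Closedness follows from \eqref{eq_PQ} and Proposition~\ref{prop_est}.
\end{proof}

\begin{prop}\label{prop_sub}
In Theorem~\ref{thm_J}, \textup{(4)} implies \textup{(1)}.
\end{prop}

\begin{proof}
We use a path in two stages, as in \cite{Sun}. Let $G(x,z)=1/(\bar w(x,\mu_\theta(z))+c)$, with $c$ given by admissibility, and define $g_0$ by $e^{g_0}=(\Lambda_\chi\theta+c)G(\mu_\chi)$. By (4), there is a smooth invariant function $g_1\leq\min(g_0,0)$ with $(P(\chi)+c)G(\mu_\chi)<e^{g_1}$. Put $g_2=0$, and define $g_t$ for $t\in[0,2]$ by piecewise linear interpolation. Consider
\[ \Lambda_\omega\theta+c=e^{g_t+b}\big(\bar w(\mu_\omega,\mu_\theta)+c\big), \]
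which $(\chi,0)$ solves at $t=0$.

The maximum principle gives $\min(g_0-g_t)\leq b\leq\max(g_0-g_t)$. So $b$ is bounded, and $b\geq0$ for $t\leq1$. Since $\N^\theta_{v,w}(X)=0$, the functions $\Lambda_\omega\theta+c$ and $\bar w+c$ have the same integral against $v(\mu_\omega)\omega^n$. Hence $b\geq0$ also for $t\geq1$, where $g_t\leq0$, and $b=0$ for $t=2$.

Thus $g_t+b\geq g_1$ along the path. Proposition~\ref{prop_est} applies uniformly to $e^{-g_t-b}G$, with $\kappa=0$ and $f=0$, and gives closedness.
\end{proof}

\section{The numerical criterion}\label{sec_num}

In the first two subsections we keep the setting of Section~\ref{sec_abstract}. We extend $G$ to $\ft^*\times M$ by
\begin{equation}\label{eq_ext}
G(x,z)=\min_{x'\in\Delta}\big(G(x',z)+K|x-x'|\big),
\end{equation}
with $K$ large. The extension is positive, invariant, Lipschitz and convex in $x$. Put
\[ \HH(\omega,x)=\frac1{Q(\omega)+c}-G(x), \]
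and write $\HH(u)=\HH(\chi+dd^cu,\mu_\chi+(Y_au)_a)$ when $\chi+dd^cu>0$.

By \eqref{eq_concave}, a constant lower bound on $\HH(u)$ is preserved by averaging over $\T$. It is also preserved by regularized maxima. Indeed, a regularized maximum $u$ of functions $u_i$ satisfies $du=\sum t_i\,du_i$ and $dd^cu\geq\sum t_i\,dd^cu_i$, with $t_i\geq0$ and $\sum t_i=1$.

\subsection{Strict subsolutions by duality}
The following proposition turns an integral inequality into an almost pointwise one.

\begin{prop}\label{prop_dual}
Suppose that $Q(\chi)<F(\mu_\chi)$. Let $a>0$ be such that
\begin{equation}\label{eq_mass}
\int_M\big(F(\mu_\omega)-Q(\omega)\big)\,\omega^p\geq a\int_M\omega^p
\end{equation}
for every invariant Kähler form $\omega\in[\chi]$ with $Q(\omega)<F(\mu_\omega)$. Put $\tau=a(\min G)^2$. Then there are invariant Kähler potentials $\varphi_j$ and functions $g_j$ such that $\HH(\varphi_j)\geq g_j$ and $g_j\to\tau$ in $L^2$.
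\end{prop}

\begin{proof}
Let $m\theta^p$ be a probability measure with $m$ smooth, positive and invariant. Apply Proposition~\ref{prop_twisted} with $f=m^{1/p}$. Let $\nu=\omega^p/\int\omega^p$ and write $m\theta^p=h\nu$. Then $F-Q$ is a positive constant multiple of $h^{1/p}$. Jensen's inequality gives $\int h^{1+1/p}d\nu\geq1\geq\int h^{1/p}d\nu$, so
\[ \int_M(F-Q)\,m\theta^p\geq\int_M(F-Q)\,d\nu\geq a . \]
Note that $\HH=(F-Q)/((Q+c)(F+c))\geq G^2(F-Q)$. Hence the function $g_m=(\min G)^2(F-Q)$ satisfies
\begin{equation}\label{eq_gm}
g_m\leq\HH(\omega,\mu_\omega),\qquad 0\leq g_m\leq C,\qquad \int_Mg_m\,m\theta^p\geq\tau,
\end{equation}
with $C$ independent of $m$. If $m$ is not invariant, we apply this to its average. Since $g_m$ is invariant, \eqref{eq_gm} still holds.

Let $\mathcal C\subset L^2(M)$ be the set of $g$ such that $g\leq\HH(\varphi)$ for some invariant Kähler potential $\varphi$. It is convex by \eqref{eq_concave}. Suppose that the constant $\tau$ is not in its closure. By the Hahn--Banach theorem, there is $m\in L^2$ with
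\[ \sup_{g\in\mathcal C}\int_Mg\,m\theta^p<\tau\int_Mm\theta^p . \]
Since $\mathcal C$ is stable under subtraction of nonnegative functions, $m\geq0$, and we may assume $\int m\theta^p=1$. Approximate $m$ in $L^1$ by smooth positive probability densities $m_j$. Then $g_{m_j}\in\mathcal C$, and \eqref{eq_gm} gives $\liminf\int g_{m_j}m\theta^p\geq\tau$. This is a contradiction.
\end{proof}

\subsection{Regularization}

\begin{prop}\label{prop_reg}
Under the assumptions of Proposition~\ref{prop_dual}, there are $\beta>0$ and an invariant analytic subset $\Sigma\subsetneq M$ with the following property. For all small $r>0$, there are a continuous function $\Phi_r$ on $M$ and a smooth function $u_r$ on $\Omega_r=\{\Phi_r>3\beta\log r\}$ such that:
\begin{enumerate}
\item on $\Omega_r$ we have $|u_r-\Phi_r|\leq1$, $\chi+dd^cu_r>0$ and $\HH(u_r)\geq\tau/2$, and $\mu_\chi+(Y_au_r)_a$ is within distance $1$ of $\Delta$;
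\item for every compact $K\subset M\setminus\Sigma$, there is a constant $C_K$ such that $\Phi_r\geq\beta\log r-C_K$ on $K$ for all small $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize $\sup\varphi_j=0$. Along a subsequence, $\varphi_j$ converges in $L^1$ to an invariant $\chi$-psh function $\Phi\leq0$. Let $\Phi_r(z)$ be the mean of $\Phi$ on the geodesic ball of radius $r$ about $z$. Let $\Sigma$ be the set where the Lelong number of $\Phi$ is at least $\beta$. It is analytic by Siu's theorem \cite{Siu}. We choose $\beta$ at the end. The constants $C,C_0,C_1$ below do not depend on $\beta$ or $r$, and $r$ is small in terms of $\beta$.

\emph{Step 1: mean oscillation.} Take finitely many coordinate balls $U_i'\Subset U_i\Subset U_i''$ such that the $U_i'$ cover $M$. Write $\chi=dd^ch_i$ on $U_i''$ with $h_i\leq0$. For $z\in\overline U_i$ and $s\leq s_1$, with $s_1$ small and fixed, let $m_i(z,s)\leq0$ be the maximum of the psh function $\Phi+h_i$ on the closed coordinate ball $B_i(z,s)$. It is continuous in $z$, and convex and nondecreasing in $\log s$.

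Put $s=C_0r$, with $C_0$ so large that $B_i(z,s)$ contains the geodesic ball of radius $r$ about $z$, and the balls $B_j(z,r)$ whenever $z\in\overline U_j$. Apply the sub-mean inequality on the ball of radius $2s$ about a point where $m_i(z,s)$ is attained, and then use convexity in $\log s$. This gives
\begin{equation}\label{eq_osc}
\begin{split}
\frac1{|B_i(z,s)|}\int_{B_i(z,s)}|\Phi+h_i-m_i(z,3s)|&\leq4^p\big(m_i(z,3s)-m_i(z,s)\big)\\
&\leq C\,\frac{|m_i(z,3s)|}{|\log r|}.
\end{split}
\end{equation}

As $s\to0$, the continuous functions $(m_i(z,s_1)-m_i(z,s))/\log(s_1/s)$ decrease to the Lelong number of $\Phi$ at $z$. By compactness they are eventually less than $\beta$ on $K\cap\overline U_i$. With \eqref{eq_osc}, this proves (2).

Since $\Phi_r(z)\leq m_i(z,3s)+C$, the right-hand side of \eqref{eq_osc} is at most $C\beta$ for $z\in\Omega_r$. At such points, the mean oscillation of $\Phi$ on $B_i(z,s)$ is therefore at most $C\beta$.

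Let $\Phi_{i,r}=\Phi*\varrho_r$ be the standard mollification in the $i$-th chart. The commutator $Y_a\Phi_{i,r}-(Y_a\Phi)*\varrho_r$, evaluated at $z$, is the integral of $\Phi(z')$ against
\[ (Y_a(z)-Y_a(z'))\cdot\nabla\varrho_r(z-z')+\operatorname{div}Y_a(z')\,\varrho_r(z-z'). \]
This kernel is $O(r^{-2p})$, is supported in $B_i(z,s)$, and has integral zero. The kernel of $\Phi_{i,r}-\Phi_r$ has the same three properties. Hence, on $\Omega_r\cap\overline U_i$,
\begin{equation}\label{eq_comm}
|\Phi_{i,r}-\Phi_r|\leq C_1\beta,\qquad |Y_a\Phi_{i,r}-(Y_a\Phi)*\varrho_r|\leq C_1\beta .
\end{equation}

\emph{Step 2: the convolved inequality.} Fix $z\in\overline U_i$. By \eqref{eq_PQ}, freezing the coefficients of $\theta$ at $z$ changes $Q$ by a factor $1+O(r)$ on $B_i(z,r)$. Let $\omega_j$ and $\mu_j$ be the form and the moment map of $\varphi_j$. Jensen's inequality gives, at $z$,
\[ \frac{1+Cr}{Q(\omega_j*\varrho_r)+c}\geq G(\mu_j*\varrho_r)+g_j*\varrho_r-Cr . \]
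For large $j$, this implies $\omega_j*\varrho_r\geq\theta/C$. Let $j\to\infty$. The limits $\hat\omega=(\chi+dd^c\Phi)*\varrho_r$ and $\hat\mu=(\mu_\chi+(Y_a\Phi)_a)*\varrho_r$ satisfy
\[ \hat\omega\geq\theta/C,\qquad\hat\mu\in\Delta,\qquad\HH(\hat\omega,\hat\mu)\geq\tau-Cr . \]

\emph{Step 3: patching.} Choose cut-off functions $0\le\zeta_i\le1$, compactly supported in $U_i$ and equal to $1$ on $U_i'$. Put $u_i=\Phi_{i,r}+3C_1\beta\zeta_i$. By Step 2 and \eqref{eq_comm}, on $\Omega_r\cap\overline U_i$ we have
\[ \chi+dd^cu_i\geq(1-C\beta)\hat\omega,\qquad|\mu_\chi+(Y_au_i)_a-\hat\mu|\leq C\beta . \]
Since $Q$ is homogeneous and $G$ is Lipschitz, $\HH(u_i)\geq\tau-C\beta$ there. At a point of $\Omega_r\cap\partial U_i\cap U_j'$, \eqref{eq_comm} gives $u_i\leq u_j-C_1\beta$. So a regularized maximum $u_r$ of the $u_i$, with small enough parameter, is smooth on $\Omega_r$. It satisfies (1) if $\beta$ is small.
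\end{proof}

\subsection{Induction on invariant analytic subsets}
We return to the setting of Theorem~\ref{thm_J} and write $\N=\N^\theta_{v,w}$. Let $G(x,z)=1/(\bar w(x,\mu_\theta(z))+c)$, extended by \eqref{eq_ext}. For an invariant analytic subset $Z\subset X$, define
\[ \Gamma(Z)=\inf_\psi\ \max_Z\ (\Lambda_{\omega_\psi}\theta+c)\,G(\mu_\psi),\qquad\Gamma(\emptyset)=0 . \]
Here $\psi$ ranges over smooth functions on neighbourhoods of $Z$ in $X$ such that $\omega_\psi>0$. By averaging, it suffices to consider invariant $\psi$.

\begin{prop}\label{prop_ind}
Let $V$ be an irreducible component of $Z$ with $\N(V)\geq0$, and let $t\geq1$. Suppose that $\Gamma(Z)\leq t$, and that $\Gamma(W)<t$ for every invariant analytic subset $W\subsetneq Z$.
\begin{enumerate}
\item[(a)] If $\N(V)>0$ or $t>1$, then $\Gamma(Z)<t$.
\item[(b)] If $Z=X$ and $t=1$, then condition \textup{(4)} of Theorem~\ref{thm_J} holds.
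\end{enumerate}
\end{prop}

\begin{proof}
Let $p=\dim V$. Let $Z'$ be the union of $V_{\rm sing}$ and the other components of $Z$.

If $p=0$, then $V$ is a fixed point, isolated in $Z$, and the assumption in (a) gives $c\,G(\mu_0)<t$ there. Taking $\psi=N|z|^2$ in local coordinates, with $N$ large, shows that $\Gamma(V)<t$. Since $\Gamma(Z')<t$, we are done.

Now let $p\geq1$. We treat both cases together, with $\kappa=0$ in (a) and $\kappa=\frac12$ in (b).

\emph{Step 1: resolution.} By canonical desingularization \cite{BM}, blow-ups of $X$ along smooth invariant centres give an equivariant resolution $\pi:M\to V$, which is an isomorphism over $V\setminus Z'$ and for which $D=\pi^{-1}(Z')$ is a divisor. Let $s_k$ be the canonical sections of the components of $D$. For suitable invariant Hermitian metrics and small $e_k>0$, the function $\rho=\sum e_k\log|s_k|\leq0$ is such that $\pi^*\omega_0+dd^c\rho$ extends from $M\setminus D$ to an invariant Kähler form $\eta$. Since $Y_a$ is tangent to $D$, the functions $\pi^*\mu_0^a+Y_a\rho$ extend smoothly to a moment map $\mu_\eta$. If $Z=X$, we take $M=X$ and $\rho=0$.

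The map $\mu_\eta$ takes values in $\Delta$. Indeed, along an integral curve of $-J\xi$ in $M\setminus D$, the function $\langle\mu_\eta,\xi\rangle$ is nondecreasing, and the derivative of $\rho$ is $\langle\mu_\eta-\pi^*\mu_0,\xi\rangle$. If $\langle\mu_\eta,\xi\rangle$ exceeded $\max_\Delta\xi$ somewhere, $\rho$ would be unbounded above.

For small $\eps>0$, choose an invariant $\psi$ near $Z$ with $(\Lambda_{\omega_\psi}\theta+c)G(\mu_\psi)<t+\eps$ on $Z$. The same argument shows that $\mu_\psi(V)\subset\Delta$. Put
\[ \chi=(1-\eps)\pi^*\omega_\psi+\eps\eta,\qquad
\theta_\eps=\begin{cases}\pi^*\theta+\eps^2\eta&\text{in case (a),}\\ \theta&\text{in case (b),}\end{cases} \]
and let $Q$ be computed with respect to $\theta_\eps$. Restricting two positive forms to a subspace does not increase the trace. So $\Lambda_\chi\theta_\eps\leq(1-\eps)^{-1}\pi^*(\Lambda_{\omega_\psi}\theta)+p\eps$. Since $\mu_\chi=\pi^*\mu_\psi+O(\eps)$, we get
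\[ (Q(\chi)+c)\,G(\mu_\chi)<t_\eps:=t+C\eps, \]
with $C$ independent of $\eps$. We are thus in the setting of Section~\ref{sec_abstract}, with $G/t_\eps$ in place of $G$. The corresponding function $F=t_\eps(\bar w+c)-c$ satisfies $Q(\chi)<F(\mu_\chi)$.

\emph{Step 2: the integral inequality.} Let $\omega\in[\chi]$ be an invariant Kähler form with $Q(\omega)<F(\mu_\omega)$. We have $F\geq\bar w+(t-1)\min(\bar w+c)$. Evaluating the integrals \eqref{eq_coh} with the representative $(1-\eps)\pi^*\omega_0+\eps\eta$ gives
\[ \int_M(F-\Lambda_\omega\theta_\eps)\,v(\mu_\omega)\,\omega^p\geq\N(V)+(t-1)\min(\bar w+c)\Vol_v(V)-C\eps . \]
In case (a), the right-hand side has a positive lower bound for small $\eps$.

In case (b), \eqref{eq_PQ} gives $\lambda_i\geq1/C$ for all $i$. Therefore
\[ (\Lambda_\omega\theta-Q)\,\omega^n=\frac{\lambda_1\cdots\lambda_n}{2S}\,\theta^n\geq\frac{\lambda_2\cdots\lambda_n}{2n}\,\theta^n\geq\frac{\theta^n}C . \]
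So in both cases $\int_M(F-Q)v(\mu_\omega)\omega^p\geq1/C$ for small $\eps$. As $F-Q>0$ and $v$ is bounded, \eqref{eq_mass} holds with $a$ independent of $\eps$. In particular, $\tau$ has a positive lower bound independent of $\eps$.

\emph{Step 3: gluing.} Apply Proposition~\ref{prop_reg}, and on $\Omega_r\setminus D$ put
\[ u=u_r+(1-\eps)\pi^*\psi+\eps\rho . \]
Then $\pi^*\omega_0+dd^cu=\chi+dd^cu_r$, and the corresponding moment maps agree. Fix $\eps$ so small that $G/t-G/t_\eps<\tau/2$ within distance $1$ of $\Delta$. Identify $M\setminus D$ with $V\setminus Z'$, and let $Q_V$ be the operator $Q$ computed with $\theta|_V\leq\theta_\eps$. We obtain
\begin{equation}\label{eq_strict}
\omega_u:=\omega_0|_V+dd^cu>0,\qquad(Q_V(\omega_u)+c)\,G(\mu_u)<t .
\end{equation}

The set $W=\pi(\Sigma)\cup Z'$ is an invariant analytic subset of $Z$, and $W\neq Z$. Since $\Gamma(W)<t$, there is a smooth function $\psi_W$ on $X$ with $\omega_{\psi_W}>0$ and $(\Lambda_{\omega_{\psi_W}}\theta+c)G(\mu_{\psi_W})<t$ on the closure of a neighbourhood $U$ of $W$. Put $O=\pi^{-1}(U)$. The function $u_0=\pi^*\psi_W+2\beta\log r$ also satisfies \eqref{eq_strict}, on $O\setminus D$.

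We compare $u$ and $u_0$ as $r\to0$, with constants independent of $r$. The compact set $M\setminus O$ does not meet $\Sigma\cup D$. For small $r$ it is contained in $\Omega_r$, and on it
\[ u\geq\beta\log r-C>u_0+1 . \]
Near $\partial\Omega_r$ we have $u\leq3\beta\log r+C<u_0-1$. Near $D$ we have $u<u_0-1$, because $\rho\to-\infty$. So the regularized maximum $\tilde u$ of $u$ and $u_0$, taken equal to $u_0$ where $u$ is undefined, is smooth on $M$. It equals $u_0$ near $D$ and satisfies \eqref{eq_strict} on $V\setminus Z'$.

In case (b), the average of $\tilde u$ over $\T$ gives condition (4), by \eqref{eq_PQ}.

\emph{Step 4: extension, in case (a).} The function $\tilde u-u_0$ has compact support $K$ in the submanifold $V\setminus Z'$. Extend it to a smooth function $\phi$ with compact support in $X\setminus Z'$. Let $\sigma$ be as in the proof of Lemma~\ref{lem_obstruction}, with $\sigma=0$ if $V=X$. Let $\zeta\geq0$ be a cut-off function supported in $X\setminus Z'$ and equal to $1$ near $K$. Consider
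\[ \psi_N=\psi_W+\phi+N\zeta\sigma . \]
Along $Z$ we have $d(\zeta\sigma)=0$ and $dd^c(\zeta\sigma)\geq0$. Where $\zeta=1$ on $V$, the kernel of this form is $TV$. We may choose the extension so that $\phi$ is supported in the interior of $\{\zeta=1\}$.

Outside the support of $\phi$, the function $\psi_N$ satisfies the required strict inequality on $Z$ because $\psi_W$ does. On $V\cap\operatorname{supp}\phi$, the form $\omega_{\psi_N}$ is positive on $TX$ for large $N$, and $\Lambda_{\omega_{\psi_N}}\theta\to Q_V(\omega_{\tilde u})$ uniformly. Since the $Y_a$ are tangent to $V$, we also have $\mu_{\psi_N}=\mu_{\tilde u}$ there. Hence $\Gamma(Z)<t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_J}}
(1)$\Rightarrow$(2). A solution $\omega$ also solves \eqref{eq_J} for the data $(\theta-\eps\omega,\,w-\eps\tilde v)$. For small $\eps>0$, the form $\theta-\eps\omega$ is Kähler. By Lemma~\ref{lem_DJ}, the functional $\J^{\theta-\eps\omega}_{v,w-\eps\tilde v}=\J^\theta_{v,w}-\eps\J_v+O(1)$ is bounded below.

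(2)$\Rightarrow$(3). Apply Lemma~\ref{lem_obstruction} to $\J^\theta_{v,w}-\eps\J_v$. By \eqref{eq_Nv}, we get the uniform bound $\N(V)\geq\eps(n-\dim V)\Vol_v(V)$.

(3)$\Rightarrow$(4). Suppose that some invariant analytic subset $Z\neq X$ has $\Gamma(Z)\geq1$. Descending chains of analytic subsets of $X$ are stationary, so we may take $Z$ minimal. Proposition~\ref{prop_ind}(a) with $t=\Gamma(Z)$ then gives a contradiction. Hence $\Gamma(Z)<1$ for all $Z\neq X$. If $\Gamma(X)>1$, the same proposition with $Z=X$ and $t=\Gamma(X)$ gives a contradiction. So $\Gamma(X)\leq1$, and Proposition~\ref{prop_ind}(b) applies.

(4)$\Rightarrow$(1) is Proposition~\ref{prop_sub}. \qed

\section{On the assumptions on the weights}\label{sec_ex}

\subsection{Proof of Theorem~\ref{thm_sharp}}
Rational directions are dense, so the Hessian is negative on some character $e\in\ft^*$ of $\T$. Put
\[ F(s,t)=\bar w(x_0+se,y_0+te),\qquad F_0=F(0,0),\qquad k=-F_s(0,0)/F_0 . \]
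Let $t_0(s)$ be the local solution of
\begin{equation}\label{eq_ode}
t'+\frac{F_0+kt}{1+ks}=F(s,t)
\end{equation}
with $t_0(0)=0$. Differentiation gives $t_0'(0)=t_0''(0)=0$ and
\[ t_0'''(0)=F_{ss}-2F_s^2/F_0=-F_0^2\,(1/F)_{ss}>0, \]
where the derivatives are taken at $(0,0)$. So for small $\eps$, we have $t_0'>0$ on $[-\eps,\eps]\setminus\{0\}$.

Let $X=\PP(\mathcal O\oplus L)\to\PP^1$, with $\T$ acting on the fibres through $e$. Let $\rho$ be the logarithm of an $SU(2)$-invariant fibre norm on $L$. Choose $\deg L\in\{0,\pm1\}$ and a round metric $\omega_B$ on $\PP^1$ so that $dd^c\rho=k\omega_B$. The Calabi ansatz gives Kähler forms
\[ \omega_0=(1+ks)\,\omega_B+ds\wedge d^c\rho,\qquad\theta=(F_0+kt)\,\omega_B+dt\wedge d^c\rho, \]
where $s$ and $t$ are increasing functions of $\rho$ with ranges $[-\eps,\eps]$ and $[t_0(-\eps),t_0(\eps)]$ on $X$. Take $x_0+se$ and $y_0+te$ as moment maps. Regarding $t$ as a function of $s$, the trace $\Lambda_{\omega_0}\theta$ is the left-hand side of \eqref{eq_ode}.

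Write $v(s)$ for $v(x_0+se)$, so that $vF(s,t)=vF(s,0)-v't$. Up to positive factors,
\begin{align*}
\N^\theta_{v,w}(X)&=\int_{-\eps}^\eps v\,\big((1+ks)(F-t')-F_0-kt\big)\,ds,\\
\N^\theta_{v,w}(\text{fibre})&=\int_{-\eps}^\eps v\,(F-t')\,ds .
\end{align*}
The terms involving $t$ are the exact derivatives $-(v(1+ks)t)'$ and $-(vt)'$. We may therefore replace $t$ by $t_0$. By \eqref{eq_ode}, the first integral is zero and the second is positive. For the two fixed sections, $\N^\theta_{v,w}$ is a positive multiple of $t_0'(\pm\eps)>0$. For fixed points it is positive because $F>0$. There are no other invariant subvarieties.

By uniqueness, a solution $\omega$ of \eqref{eq_J} would be $SU(2)$-invariant, hence given by the same ansatz. It would yield a solution of \eqref{eq_ode} with $t(-\eps)=t_0(-\eps)$ and $t'>0$. This solution must be $t_0$, but $t_0'(0)=0$. \qed

\subsection{Convex weights on projective space}
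We begin with an elementary example.

\begin{exa}
Let $X=\PP^n$ with $n\geq2$, and let $\mathbb S^1$ act by scalars on $\C^n\subset X$. Let $\theta=\omega_0$ be the Fubini--Study form, normalized so that $\Delta=[0,1]$ and $\mu_0(0)=0$. Take $v=1$ and
\[ \bar w(x)=n-\tau+\tau C_ke^{-kx}, \]
where $0<\tau<1$ and $\int_0^1C_ke^{-kx}nx^{n-1}dx=1$. Then $\N^\theta_{v,w}(X)=0$, the function $\bar w$ is convex, and $\inf\bar w>n-1$. So the assumptions of \cite[Theorem~5.6]{DJ} hold.

A solution of \eqref{eq_J} would be $U(n)$-invariant. As a function of $x=\mu_\omega$, the function $y=\mu_\theta\in[0,1]$ would satisfy $(x^{n-1}y)'=x^{n-1}\bar w$. Hence
\[ x^{n-1}\geq\tau\int_0^xC_ke^{-kt}t^{n-1}dt . \]
For fixed $x>0$, the right-hand side tends to $\tau/n$ as $k\to\infty$. Taking $x$ small, we see that there is no solution for large $k$.
\end{exa}

\subsection{Proof of Theorem~\ref{thm_counter}}
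Let $\omega_0=\frac{n+1}2dd^c\log|Z|^2$, so that $\Ric(\omega_0)=\omega_0$ and $s_0=1$. Identify the Lie algebra of the diagonal torus, and its dual, with $\{\ell\in\R^{n+1}\mid\sum\ell_i=0\}$. The moment map $\hat\mu_i=(n+1)|Z_i|^2/|Z|^2-1$ has image the simplex $\hat\Delta=\{x_i\geq-1\}$. Put
\[ d=(2,-2,1,-1,0,\dots,0),\qquad b_0=\big(-1,-1,\tfrac2{n-1},\dots,\tfrac2{n-1}\big). \]
Let $\T$ be the subtorus with Lie algebra $\ft=d^\perp$, and note that $b_0\in\ft$. The covariance matrix of $\hat\Delta$ is scalar. So, for a suitable $a>0$, the $\T$-weight $v=\exp(\eps a\langle b_0,x\rangle)$ has barycenter
\[ b:=\int_X\hat\mu\,\MA_v(0)=\eps b_0+O(\eps^2). \]

For $g\in SL_{n+1}(\C)$, put $\phi_g=\frac{n+1}2\log(|gZ|^2/|Z|^2)$ and $\psi_g=g^*\psi+\phi_g$. For $g=\operatorname{diag}(e^{\ell_i})$ we write $\phi_\ell$ and $\psi_\ell$. Diagonal matrices commute with $\T$, so they preserve the differential of $\M_{v,\tilde v}$. Hence $\M_{v,\tilde v}(\psi_\ell)-\M_{v,\tilde v}(\psi)$ is independent of $\psi$ and linear in $\ell$. Since $\omega_{\phi_\ell}^n=e^{-2\phi_\ell}\omega_0^n$, formula \eqref{eq_Jv} gives $\M_{v,\tilde v}(\phi_\ell)=-2\E_v(\phi_\ell)+O(1)$. Therefore
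\begin{equation}\label{eq_fut}
\M_{v,\tilde v}(\psi_\ell)=\M_{v,\tilde v}(\psi)-2\langle b,\ell\rangle .
\end{equation}

\begin{lem}\label{lem_delta}
For each $k\in(0,1)$, we have $\delta_v^{\TC}\geq1+k\eps$ for all small $\eps>0$.
\end{lem}

\begin{proof}
The map $g\mapsto\E_1(\phi_g)$ is a homomorphism from $SL_{n+1}(\C)$ to $\R$, hence zero. By \eqref{eq_Jv},
\begin{equation}\label{eq_orbit}
\J_1(\psi_g)=\J_1(\psi)+2\int_X\phi_{g^{-1}}\MA_1(\psi).
\end{equation}
As a function of the Hermitian form $|g^{-1}Z|^2$, this is proper and strictly convex along geodesics, so it has a unique minimum. For a $\T$-invariant potential, the minimizing form is $\T$-invariant. It is then diagonal, because $d$ is not proportional to a root.

Thus any $\varphi\in\mathcal K^\T$ can be written $\varphi=\psi_\ell$, where $\psi\in\mathcal K^\T$ minimizes $\J_1$ in its $SL_{n+1}(\C)$-orbit. Put $D=\J_1(\psi)$. The Mabuchi functional of a Fano Kähler--Einstein manifold is coercive modulo the connected automorphism group \cite{DR}. Hence $\Ent_1(\psi)\geq(1+2c_0)D-C$ for some $c_0>0$.

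Since $v=1+O(\eps)$, we have $\Ent_v\geq(1-C\eps)\Ent_1-C$, and $|\J_v-\J_1|\leq C\eps\J_1$ by \eqref{eq_Jv}. So $\M_{v,\tilde v}(\psi)\geq c_0D-C$ for small $\eps$. By \eqref{eq_fut},
\begin{equation}\label{eq_ent}
\Ent_v(\varphi)\geq\J_v(\varphi)-2\langle b,\ell\rangle+c_0D-C .
\end{equation}

Let $h=h(\ell)=\max_{x\in\hat\Delta}\langle-x,\ell\rangle=\sup\phi_{-\ell}$, which is comparable to $|\ell|$. Let $\bar h=\min_{\xi\in\ft}h(\ell+\xi)\leq h$. By minimax, $\bar h$ is the maximum of $\langle-x,\ell\rangle$ on $\hat\Delta\cap\R d=[-d/2,d/2]$. All coordinates of $\pm2d-b_0$ are at least $-3$, so $[-2d,2d]\subset3\hat\Delta+b_0$. This means that
\begin{equation}\label{eq_poly}
3h-\langle b_0,\ell\rangle\geq4\bar h .
\end{equation}
By \eqref{eq_orbit}, $\J_1(\varphi)\leq2h+D$, and
\begin{equation}\label{eq_m}
m:=(\J_v)_{\TC}(\varphi)\leq(1+C\eps)(2\bar h+D).
\end{equation}

We also need a lower bound for $\J_1(\varphi)$. The potential $u=\phi_{-\ell}-h$ satisfies $\sup u=0$ and $u\geq-Ch$. For $\eta\in(0,1)$ we have $\MA_1(\eta u)\geq(1-\eta)^n\MA_1(0)$. Using the concavity of $\E_1$ twice, we get
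\[ \frac D2+\eta\int_Xu\,\MA_1(\psi)\geq\E_1(\eta u)\geq\eta\int_Xu\,\MA_1(\eta u)\geq-C\eta(1+\eta h). \]
By \eqref{eq_orbit}, $\J_1(\varphi)\geq(2-C\eta)h-C_\eta(D+1)$.

Fix $\eta$ small in terms of $k$. For small $\eps$, \eqref{eq_poly} and \eqref{eq_m} give
\begin{align*}
4\J_v(\varphi)-\frac2\eps\langle b,\ell\rangle&\geq8\bar h+\big(2-C(\eta+\eps)\big)h-C_\eta(D+1)\\
&\geq(4+k)m-C_\eta(D+1).
\end{align*}
Multiply by $\eps$, add $(1-4\eps)\J_v(\varphi)\geq(1-4\eps)m$, and insert the result in \eqref{eq_ent}:
\[ \Ent_v(\varphi)\geq(1+k\eps)m+(c_0-\eps C_\eta)D-C . \]
For small $\eps$, the coefficient of $D$ is positive.
\end{proof}

We now choose $w$. Take $k\in(0,1)$ and $\tau>\frac2{n-1}$ with $kn-\tau>Ak$, and put $\delta=1+k\eps$. By Lemma~\ref{lem_delta}, applied with a slightly larger $k$, we have $\delta<\delta_v^{\TC}$ for small $\eps$. The point $-b_0/\tau$ is interior to $\hat\Delta$. For small $\eps$ and small $\alpha\neq0$, so is
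\[ x_*=b-\frac b{\eps\tau}+\alpha d . \]

After deleting any one entry, $d$ still has entries of both signs. So for each $i$, there is $\xi\in\ft$ with $\xi_i>\xi_j$ for all $j\neq i$. Normalize $e^{N\langle\xi,x\rangle}$ to be a probability density for $\MA_v(0)$. As $N\to\infty$, its barycenter tends to the $i$-th vertex of $\hat\Delta$. A convex combination of these functions gives a smooth convex function $\nu>0$ on $\Delta$ with
\[ \int_X\nu(\mu_0)\MA_v(0)=1,\qquad\int_X\hat\mu\,\nu(\mu_0)\MA_v(0)=x_* . \]

Set $w=\tilde v-2\eps\tau(\nu-1)$. Since $\Delta_{\theta_\delta}=k\eps\Delta$, the function
\[ \check w_\delta(x,y)=k\eps n+\eps\tau(\nu(x)-1)+\eps a\langle b_0,k\eps x-y\rangle \]
is convex in $x$, and satisfies
\[ \inf\check w_\delta\geq\eps(kn-\tau)-C\eps^2>A(\delta-1) \]
for small $\eps$. The functional $\M_{v,w}$ is invariant under addition of constants. By \eqref{eq_fut}, for all $\psi\in\mathcal K^\T$,
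\[ \M_{v,w}(\psi_\ell)-\M_{v,w}(\psi)=-2\langle b+\eps\tau(x_*-b),\ell\rangle=-2\eps\tau\alpha\langle d,\ell\rangle . \]
This vanishes for $\ell\in\ft$, so $\mathbf F_{v,w}=0$. In the direction $\ell=d$ the slope is a nonzero constant. Hence $\M_{v,w}$ is unbounded below and has no critical point. \qed

\end{document}
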